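\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{lemmaA}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\bc}{\boldsymbol c}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\bh}{\boldsymbol h}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bF}{\boldsymbol F}
\newcommand{\bU}{\boldsymbol U}
\newcommand{\bV}{\boldsymbol V}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bphi}{\boldsymbol\varphi}
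\newcommand{\bzero}{\boldsymbol 0}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\title{A Short Proof of Galdi's Decay Criterion for Leray Solutions\\ to the Stationary Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a Leray solution of the steady Navier--Stokes equations in a three-dimensional exterior domain that obeys the generalized energy inequality. Galdi proved that it decays like $|x|^{-1}$ as soon as its scale-invariant $L^s$-norm, $s>4$, is small on one sphere enclosing the body and the support of the force. We give a short proof that needs neither very weak solutions nor any existence or uniqueness theorem for the nonlinear problem. Comparison with an explicit Stokes flow, together with conservation of momentum, carries the smallness from one sphere to all larger ones. The argument also covers $s=4$ and, with a small addition, every $s>8/3$.
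\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be the exterior of a compact body. The steady motion in $\Omega$ of a viscous liquid at rest at infinity is governed by
\begin{equation}\label{NS}
\begin{gathered}
\Delta\bu=\nabla p+\bu\cdot\nabla\bu+\bF,\qquad \Div\bu=0\quad\text{in }\Omega,\\
\bu=\bu_*\ \text{ at }\partial\Omega,\qquad \lim_{|x|\to\infty}\bu(x)=\bzero .
\end{gathered}
\end{equation}
If the flux of $\bu_*$ through $\partial\Omega$ is small, Leray's method \cite{Leray} gives a solution with $\bu\in L^6(\Omega)$ and $\nabla\bu\in L^2(\Omega)$ that satisfies a generalized energy inequality \cite[Theorem X.4.1]{Book}. How fast such a solution tends to zero is a long-standing question.

For small data the answer is known. Finn \cite{Finn} constructed solutions of order $|x|^{-1}$, and Galdi \cite{G93} showed, for $\bu_*=\bzero$, that Leray solutions with the energy inequality decay at this rate. \v Sver\'ak and Tsai \cite{ST} deduced the decay of the derivatives from that of $\bu$. Korolev and \v Sver\'ak \cite{KS} identified the leading term as the Landau solution determined by the momentum flux, so the rate cannot in general be improved.

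More recently, Galdi \cite[Theorem 4.1]{G25} replaced smallness of the data by a condition on a single sphere. Suppose that the ball $\{|x|<R\}$ contains the body and the support of $\bF$, and that
\begin{equation}\label{small}
R\left(\int_{S^2}|\bu(R\omega)|^s\dd\sigma_\omega\right)^{1/s}\le C_0
\end{equation}
with $C_0$ small and $s>4$.\footnote{In \cite{G25} this range is written as $s\ge\frac23q$ for some $q>6$, and $C_0$ depends on $s$ and $q$.} Then a Leray solution with the generalized energy inequality satisfies $D^\alpha\bu=O(|x|^{-1-|\alpha|})$ and $D^\alpha p=O(|x|^{-2-|\alpha|})$ for all $\alpha$. The proof in \cite{G25}, the only one we know of, first builds a theory of very weak solutions to the exterior Stokes problem, with boundary data in negative Sobolev spaces. A contraction argument then produces a second, decaying, Navier--Stokes flow outside the sphere, and weak--strong uniqueness identifies it with $\bu$.

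Our purpose is to prove this theorem by estimating $\bu$ directly. Let $m(r)$ be the left side of \eqref{small} with $R=r$ and $s=4$. Outside the sphere of radius $r$ we compare $\bu$ with the Stokes flow that has the same trace, and which is given by a formula. The energy inequality shows that the two differ by a quantity of order $m(r)^2$. The Stokes flow, in turn, is a Stokeslet plus a term of faster decay. Up to another quadratic error, the strength of that Stokeslet is the momentum flux $\bb$ of $\bu$, which \emph{does not depend on $r$}. Thus, whenever $m(r)$ is small,
\[
|\bb|\le K\,m(r),\qquad m(\lambda r)\le K\big(|\bb|+\lambda^{-1}m(r)+\lambda^{1/2}m(r)^2\big),\quad\lambda\ge1 .
\]
Iterating with a fixed large $\lambda$, we find that $m(r)$ stays small for all $r\ge R$, and interior regularity gives the result. Apart from that regularity, we use only Poisson's formula, the Stokes fundamental solution, and the inequalities of Sobolev and Hardy. We do not address whether \eqref{small} always holds for some $R$.

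The ingredients have a history. Restricting the energy inequality to the exterior of the sphere, rescaling, and absorbing the convective term by Hardy's inequality are steps we share with \cite{G25}. Our formula for the Stokes flow is a summed form of the classical solution by spherical harmonics \cite[\S\S335--336]{Lamb}; see \cite{Kratz} for the Stokes--Poisson formula in a ball. The value of the Stokeslet strength is Fax\'en's law \cite[Chapter 3]{HB}. That the momentum flux governs the far field is central to \cite{KS}. Comparison with a linear problem followed by iteration over scales is the method of Morrey and Campanato in regularity theory \cite{Gia}, and the final passage to derivatives follows \cite{ST}. What we add is the recursion above, which takes the place of the existence and uniqueness theory.

Section 2 treats the Stokes flow outside a ball. Section 3 defines Leray solutions and compares them with that flow. Section 4 proves the recursion and the main result, Theorem \ref{main}. The Appendix records the standard interior estimate used at the end.

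\section{The Stokes problem in the exterior of a ball}

We first fix the notation. Let
\[
B_r:=\{|x|<r\},\quad B^r:=\{|x|>r\},\quad E:=B^1,\quad S^2:=\partial E,\quad A:=\{2<|x|<3\}.
\]
The norm of $L^q(G)$ is $\|\cdot\|_{q,G}$, and $\DD(\bv)$ is the symmetric part of $\nabla\bv$. The letter $C$ stands for absolute constants, while those implied by $O(\cdot)$ may depend on the functions involved. For a scalar or vector field $\bv$ we put
\[
\bv_\lambda(x):=\lambda\,\bv(\lambda x),\qquad [\bv]:=\|\bv\|_{4,S^2},
\]
so that, in polar coordinates,
\begin{equation}\label{polar}
\|\bv\|_{4,E}^4=\int_1^\infty[\bv_\lambda]^4\,\frac{{\rm d}\lambda}{\lambda^2}.
\end{equation}
The Stokes fundamental tensor $\mathbb S(x):=\frac1{8\pi}\big(|x|^{-1}\mathbb I+|x|^{-3}x\otimes x\big)$ satisfies
\begin{equation}\label{fund}
-\int_{\R^3}\mathbb S\bc\cdot\Delta\bphi=\bc\cdot\bphi(0)
\end{equation}
for all $\bc\in\R^3$ and all solenoidal $\bphi\in C_0^\infty(\R^3)$.

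We shall measure the momentum flux in a way that avoids the pressure. Fix $\chi\in C_0^\infty(B_3)$ with $\chi=1$ on $B_2$. The fields $\bphi^i:=\frac12\curl(\chi\,\be^i\times x)$, $i=1,2,3$, are solenoidal and equal the coordinate vectors $\be^i$ on $B_2$. Define $\cL(\bv),\cN(\bv)\in\R^3$ by
\[
\cL^i(\bv):=-\int_A\bv\cdot\Delta\bphi^i,\qquad \cN^i(\bv):=\int_A(\bv\cdot\nabla\bphi^i)\cdot\bv .
\]

\begin{lemma}\label{flux}
Let $\kappa\in\{0,1\}$, and let $(\bv,\tau)$ be a smooth solution of $\Delta\bv=\nabla\tau+\kappa\,\bv\cdot\nabla\bv$, $\Div\bv=0$ in $B^R$. Then $\cL(\bv_r)-\kappa\,\cN(\bv_r)$ is independent of $r\ge R$.
\end{lemma}

\begin{proof}
For $r,r'\ge R$, the field $\bphi(x):=\bphi^i(x/r)-\bphi^i(x/r')$ is solenoidal and has compact support in $B^R$. Hence $\int\big(\bv\cdot\Delta\bphi+\kappa(\bv\cdot\nabla\bphi)\cdot\bv\big)=0$. After a change of variables this is the assertion.
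\end{proof}

The next lemma is all we need about the exterior Stokes problem.

\begin{lemma}\label{stokes}
For every vector field $\bg\in C^\infty(S^2)$ there are $\ba,\tau\in C^\infty(\overline E)$ with
\[
\Delta\ba=\nabla\tau,\quad\Div\ba=0\ \text{ in }E,\qquad\ba=\bg\ \text{ at }S^2,
\]
such that $\ba=O(|x|^{-1})$, $|\nabla\ba|+|\tau|=O(|x|^{-2})$, and
\begin{gather}
\|\ba\|_{4,E}+\big\||x|\,\ba\big\|_{\infty,B^2}\le C[\bg],\label{a1}\\
[\ba_\lambda]\le C\big(|\cL(\ba)|+\lambda^{-1}[\bg]\big)\quad\text{for all }\lambda\ge1.\label{a2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\bh$ be the harmonic extension of $\bg$ to $E$:
\[
\bh(x):=\int_{S^2}P(x,y)\,\bg(y)\dd\sigma_y,\qquad P(x,y):=\frac{|x|^2-1}{4\pi|x-y|^3}.
\]
It is smooth in $\overline E$, and $D^\alpha\bh=O(|x|^{-1-|\alpha|})$. Set
\begin{equation}\label{formula}
\psi(x):=\frac12\int_1^\infty(\Div\bh)(tx)\,\frac{{\rm d}t}{t},\qquad
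\ba:=\bh+(|x|^2-1)\nabla\psi,\qquad \tau:=2\psi+4x\cdot\nabla\psi .
\end{equation}
Then $\psi$ is harmonic and smooth in $\overline E$, with $D^\alpha\psi=O(|x|^{-2-|\alpha|})$ and $2x\cdot\nabla\psi=-\Div\bh$. Therefore $\Div\ba=0$ and $\Delta\ba=6\nabla\psi+4(x\cdot\nabla)\nabla\psi=\nabla\tau$. The boundary condition and the orders of decay are evident.

To estimate $\ba$, let $H$ be the Poisson integral of $|\bg|$. For $\lambda>1$ the kernel $\lambda P(\lambda\omega,y)$ on $S^2\times S^2$ is positive and symmetric, and has integral $1$ in each variable. Jensen's inequality thus gives $[H_\lambda]\le[\bg]$. Since $|x|-1\le|x-y|\le2|x|$, we also have
\[
|\nabla_x^2P|\le C|x|\,|x-y|^{-4}\le C(|x|-1)^{-2}P,
\]
and so $|\nabla^2\bh|\le C(|x|-1)^{-2}H$. Applying Minkowski's inequality to $\nabla\psi(x)=\frac12\int_1^\infty(\nabla\Div\bh)(tx)\dd t$, we obtain
\begin{equation}\label{near}
[\ba_\lambda]\le[H_\lambda]+C(\lambda^2-1)\int_1^\infty\frac{[H_{t\lambda}]}{(t\lambda-1)^2}\dd t\le C[\bg].
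\end{equation}

Next, for $|x|\ge2$ and $|\alpha|\le2$,
\[
\Big|D_x^\alpha\Big(P(x,y)-\frac1{4\pi|x|}\Big)\Big|\le\frac{C}{|x|^{2+|\alpha|}},
\quad\text{whence}\quad
\Big|D^\alpha\Big(\bh-\frac{\bar\bg}{|x|}\Big)\Big|\le\frac{C\|\bg\|_{1,S^2}}{|x|^{2+|\alpha|}},
\]
where $\bar\bg$ is the mean of $\bg$. The term $\bar\bg/|x|$ contributes $\psi^0:=-\frac14\,\bar\bg\cdot x/|x|^3$ to $\psi$, and
$\bar\bg/|x|+|x|^2\nabla\psi^0=\mathbb S\bc$ with $\bc:=6\pi\bar\bg$. It follows that
\begin{equation}\label{far}
|\ba(x)-\mathbb S(x)\bc|\le C\|\bg\|_{1,S^2}\,|x|^{-2},\qquad|x|\ge2 .
\end{equation}
Now \eqref{polar}, \eqref{near} and \eqref{far} give \eqref{a1}. By \eqref{far}, $\ba_\lambda\to\mathbb S\bc$ uniformly on $A$ as $\lambda\to\infty$, so Lemma \ref{flux} and \eqref{fund} yield $\cL(\ba)=\cL(\mathbb S\bc)=\bc$. Hence \eqref{a2} follows from \eqref{far} if $\lambda\ge2$, and from \eqref{near} otherwise.
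\end{proof}

\section{Comparison of a Leray solution with the Stokes flow}

From now on $\Omega$ is an exterior domain of class $C^2$, $\bu_*\in W^{\frac12,2}(\partial\Omega)$, and $\bF\in L^{6/5}(\Omega)$ has bounded support.

\begin{definition}\label{leray}
A \emph{Leray solution} of \eqref{NS} is a distributional solution $(\bu,p)$ of the differential equations such that $\bu\in L^6(\Omega)$, $\nabla\bu\in L^2(\Omega)$, $\bu$ has trace $\bu_*$, and, for all large $r$,
\[
p\in L^2(\Omega\cap B_r),\qquad p\in L^2(B^r)+L^3(B^r).
\]
It obeys the \emph{generalized energy inequality} if
\begin{equation}\label{energy}
\int_\Omega j(\bU)\le0,\qquad j(\bU):=2\DD(\bu):\nabla(\bu-\bU)+(\bu\cdot\nabla\bU+\bF)\cdot(\bu-\bU),
\end{equation}
for some solenoidal $\bU\in L^3(\Omega)\cap L^6(\Omega)$ with $\nabla\bU\in L^{3/2}(\Omega)\cap L^2(\Omega)$ and trace $\bu_*$.
\end{definition}

By H\"older's inequality, $j(\bU)\in L^1(\Omega)$. Inequality \eqref{energy} is (4.2) of \cite{G25}, and the assumptions made there on $\bF$, $\bu_*$ and $\bU$ imply ours.

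We call a radius $r$ \emph{admissible} if $B_r$ contains $\R^3\setminus\Omega$ and the support of $\bF$. This is the sense in which $R$ is taken sufficiently large in \cite{G25}. A weak solution of class $W^{1,2}_{\rm loc}$ is $C^\infty$ in any open set where $\bF=\bzero$ \cite[Theorem IX.5.1]{Book}, so $(\bu,p)$ is smooth in $\overline{B^r}$ for every admissible $r$.

Recall that a field $\bw\in L^6(E)$ with $\nabla\bw\in L^2(E)$ and zero trace on $S^2$ is a limit of fields in $C_0^\infty(E)$ in the norm $\|\nabla\cdot\|_{2,E}$. It satisfies
\begin{equation}\label{SH}
\|\bw\|_{6,E}+\big\|\bw/|x|\big\|_{2,E}\le C\|\nabla\bw\|_{2,E},\qquad
[\bw_\lambda]\le C\lambda^{1/2}\|\nabla\bw\|_{2,E}\quad(\lambda\ge1).
\end{equation}
The first bound consists of the Sobolev and Hardy inequalities. The second follows from it, since integration along rays gives $[\bw_\lambda]^4\le4\lambda^2\int_E|\bw|^3|\nabla\bw|$.

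\begin{lemma}\label{compare}
There is an absolute constant $\varepsilon_0\in(0,1]$ with the following property. Let $(\bu,p)$ be a Leray solution obeying \eqref{energy}, and suppose that the radius $1$ is admissible. Let $\ba$ be the flow of Lemma \ref{stokes} for $\bg:=\bu|_{S^2}$, and put $\bw:=\bu-\ba$ in $E$. If $[\bg]\le\varepsilon_0$, then
\begin{equation}\label{w}
\|\nabla\bw\|_{2,E}\le C[\bg]^2 .
\end{equation}
\end{lemma}

\begin{proof}
By the decay of $\ba$, the field $\bw$ is of the type considered in \eqref{SH}. Hence $\bw/|x|$ and $\bu/|x|$ belong to $L^2(E)$, and therefore
\begin{equation}\label{int}
|\bu|\,|\ba|\in L^2(E),\qquad|x|\,|\bu|\,|\nabla\ba|\in L^2(E).
\end{equation}
Let $\bV:=\bu$ in $\Omega\cap B_1$ and $\bV:=\ba$ in $E$. This is another solenoidal extension of $\bu_*$. The function $j(\bV)$ vanishes outside $E$, and it is integrable by \eqref{int}.

We first show that \eqref{energy} holds with $\bV$ in place of $\bU$. Put
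\[
\bz:=\bV-\bU,\qquad\theta:=\tfrac12\,\bz\cdot(\bV+\bU),\qquad\mathbb M:=2\DD(\bu)-p\,\mathbb I-\bu\otimes\bu .
\]
Expanding, and using $\Div\bz=0$, we find the pointwise identity
\[
j(\bU)-j(\bV)=\mathbb M:\nabla\bz+\bF\cdot\bz+\bu\cdot\nabla\theta .
\]
Let $\eta(x):=\chi(x/L)$ with $L$ large. Since $\bz$ has zero trace on $\partial\Omega$, we may test $\Div\mathbb M=\bF$ with $\eta\bz\in W_0^{1,2}(\Omega\cap B_{3L})$, and $\Div\bu=0$ with $\eta\theta\in W_0^{1,3/2}(\Omega\cap B_{3L})$. This gives
\begin{equation}\label{cut}
\int_\Omega\eta\,\big(j(\bU)-j(\bV)\big)=-\int_{LA}(\mathbb M\bz+\theta\bu)\cdot\nabla\eta ,
\end{equation}
where $LA=\{2L<|x|<3L\}$. Near infinity we have $|\mathbb M|+|\bu|\,|\bV+\bU|\le f+f'$ with $f\in L^2$ and $f'\in L^3$. As $\|\nabla\eta\|_{3,LA}=\|\nabla\chi\|_{3,A}$, the right side of \eqref{cut} is bounded in modulus by
\[
C\big(\|f\|_{2,LA}\|\bz\|_{6,LA}+\|f'\|_{3,LA}\|\bz\|_{3,LA}\big).
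\]
When $L\to\infty$, the norms of $f$ and $f'$ tend to zero. Those of $\bz$ stay bounded, because $\bU\in L^3\cap L^6$ and $\ba=O(|x|^{-1})$. Hence $\int_\Omega j(\bV)=\int_\Omega j(\bU)\le0$, that is,
\begin{equation}\label{local}
\int_E2\DD(\bu):\nabla\bw\le-\int_E(\bu\cdot\nabla\ba)\cdot\bw .
\end{equation}

For $\bxi\in C_0^\infty(E)$, integration by parts gives
\[
\int_E2\DD(\bu):\nabla\bxi=\int_E\nabla\bu:\nabla\bxi=\int_E\big(\nabla\bw:\nabla\bxi+\tau\Div\bxi\big),
\qquad
-\int_E(\bu\cdot\nabla\ba)\cdot\bxi=\int_E(\bu\cdot\nabla\bxi)\cdot\ba .
\]
By \eqref{SH}, \eqref{int} and $\tau\in L^2(E)$, these identities extend to $\bxi=\bw$. Thus \eqref{local} becomes $\|\nabla\bw\|_{2,E}^2\le\int_E(\bu\cdot\nabla\bw)\cdot\ba$. Writing $\bu=\ba+\bw$ and using \eqref{a1} and \eqref{SH}, we conclude that
\begin{align*}
\|\nabla\bw\|_{2,E}&\le\|\ba\|_{4,E}^2+\|\ba\|_{4,E}\|\bw\|_{4,E\cap B_2}+\big\||x|\,\ba\big\|_{\infty,B^2}\big\|\bw/|x|\big\|_{2,E}\\
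&\le C[\bg]^2+C[\bg]\,\|\nabla\bw\|_{2,E}.
\end{align*}
If $\varepsilon_0$ is small, the last term is absorbed in the left side.
\end{proof}

\section{Decay of Leray solutions at large distances}

Let $(\bu,p)$ be a Leray solution obeying \eqref{energy}. For admissible $r$ set
\[
m(r):=[\bu_r]=r\left(\int_{S^2}|\bu(r\omega)|^4\dd\sigma_\omega\right)^{1/4},\qquad\bb:=\cL(\bu_r)-\cN(\bu_r).
\]
By Lemma \ref{flux}, the vector $\bb$ does not depend on $r$.

\begin{lemma}\label{step}
There is an absolute constant $K\ge1$ such that, if $r$ is admissible and $m(r)\le\varepsilon_0$, then
\begin{equation}\label{rec}
|\bb|\le K\,m(r),\qquad m(\lambda r)\le K\big(|\bb|+\lambda^{-1}m(r)+\lambda^{1/2}m(r)^2\big)\quad\text{for all }\lambda\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
The pair $(\bu_r,\,r^2p(r\,\cdot))$ is a Leray solution in $r^{-1}\Omega$ with force $r^3\bF(r\,\cdot)$. It obeys \eqref{energy} with the extension $\bU_r$, and it has the same $\bb$. So we may assume $r=1$. Write $m:=m(1)$, and $\bu=\ba+\bw$ as in Lemma \ref{compare}. By \eqref{a1}, \eqref{SH} and \eqref{w}, we have $\|\ba\|_{2,A}\le Cm$ and $\|\bw\|_{2,A}\le Cm^2$. Since $m\le1$,
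\[
|\cL(\ba)|\le Cm,\qquad|\bb-\cL(\ba)|=|\cL(\bw)-\cN(\bu)|\le Cm^2 .
\]
This proves the first inequality. Together with \eqref{a2}, \eqref{SH} and \eqref{w}, it also gives
\[
m(\lambda)\le[\ba_\lambda]+[\bw_\lambda]\le C\big(|\bb|+m^2+\lambda^{-1}m\big)+C\lambda^{1/2}m^2,
\]
which is the second.
\end{proof}

We can now prove Galdi's theorem.

\begin{theorem}\label{main}
There is an absolute constant $C_0>0$ with the following property. Let $\bF\in L^{6/5}(\Omega)$ have bounded support, let $\bu_*\in W^{\frac12,2}(\partial\Omega)$, and let $(\bu,p)$ be a corresponding Leray solution obeying the generalized energy inequality. If \eqref{small} holds for some $s\in[4,\infty)$ and some admissible $R$, then for every multi-index $\alpha$
\[
D^\alpha\bu(x)=O(|x|^{-1-|\alpha|}),\qquad D^\alpha p(x)=O(|x|^{-2-|\alpha|})\qquad\text{as }|x|\to\infty .
\]
\end{theorem}

\begin{proof}
Choose
\[
\Lambda:=4K,\qquad\varepsilon:=\min\{\varepsilon_0,\Lambda^{-3/2}\},\qquad C_0:=\frac{\varepsilon}{4K^2},
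\]
and let $M:=2K^2m(R)$. H\"older's inequality gives $m(R)\le(4\pi)^{1/4}C_0\le2C_0$. Hence $m(R)\le M\le\varepsilon$, and the first inequality in \eqref{rec}, at $r=R$, yields $K|\bb|\le M/2$. If $r\ge R$ and $m(r)\le M$, the second inequality then shows that
\begin{equation}\label{iter}
m(\lambda r)\le\frac M2+\frac{KM}{\lambda}+\frac M4\qquad\text{for }1\le\lambda\le\Lambda .
\end{equation}
In particular $m(\Lambda r)\le M$. By induction, $m(\Lambda^kR)\le M$ for all integers $k\ge0$. Using \eqref{iter} once more for the intermediate radii, we get
\begin{equation}\label{all}
m(r)\le2KM\le1\qquad\text{for all }r\ge R .
\end{equation}

Now fix $x$ with $|x|\ge2R$, and let $r:=|x|/2$. By \eqref{polar} and \eqref{all}, $\|\bu_r\|_{4,E}\le2KM\le1$. The unit ball centered at $x/r$ lies in $E$, where $\bu_r$ solves the Navier--Stokes equations without force. The lemma in the Appendix gives $|(D^\alpha\bu_r)(x/r)|\le C_\alpha M$. After renaming the constant, this reads
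\[
|D^\alpha\bu(x)|\le C_\alpha\,m(R)\,|x|^{-1-|\alpha|},\qquad|x|\ge2R .
\]
From $\nabla p=\Delta\bu-\bu\cdot\nabla\bu$ we obtain the assertion on $D^\alpha p$ for $|\alpha|\ge1$. Finally, integrating $\nabla p=O(|x|^{-3})$ along rays and great circles, we find $p=p_\infty+O(|x|^{-2})$ with $p_\infty$ constant. Since $p\in L^2+L^3$ near infinity, $p_\infty=0$.
\end{proof}

\begin{remark}
The theorem remains true for $\frac83<s<4$, with $C_0$ depending on $s$. To see this, rescale so that $R=1$, and let $\bg:=\bu|_{S^2}$, $\delta:=\|\bg\|_{s,S^2}$ and $\mu(\lambda):=\lambda/(\lambda-1)$. Since $\lambda P(\lambda\omega,y)\le\mu(\lambda)^2$, Jensen's inequality gives $\|H_\lambda\|_{s,S^2}\le\delta$ and $\|H_\lambda\|_{\infty,S^2}\le\mu(\lambda)^{2/s}\delta$. Hence
\[
[H_\lambda]\le\mu(\lambda)^\gamma\delta,\qquad\gamma:=\tfrac2s-\tfrac12\in\big(0,\tfrac14\big).
\]
As $\mu$ is decreasing, the first inequality in \eqref{near} yields $[\ba_\lambda]\le C\mu(\lambda)^\gamma\delta$. By \eqref{polar} and \eqref{far}, estimate \eqref{a1} then holds with $C(s)\delta$ on the right. This is the only quantitative bound on $\ba$ used in Lemma \ref{compare}, so $\|\nabla\bw\|_{2,E}\le C(s)\delta^2$ for small $\delta$. Thus $m(2)\le[\ba_2]+[\bw_2]\le C(s)\delta$, and Theorem \ref{main} applies at the radius $2$ with exponent $4$.
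\end{remark}

\section*{Appendix}

\begin{lemmaA}
Let $(\bv,\tau)$ be a smooth solution of $\Delta\bv=\nabla\tau+\bv\cdot\nabla\bv$, $\Div\bv=0$ in $B_1$, with $\delta:=\|\bv\|_{4,B_1}\le1$. Then $|D^\alpha\bv(0)|\le C_\alpha\delta$ for every $\alpha$, where $C_\alpha$ depends only on $\alpha$.
\end{lemmaA}

\begin{proof}
We use the interior estimate for the linear Stokes system (\cite{ST}; see also \cite[Section 2]{KS}). If $1<q<\infty$ and $\Delta\bz=\nabla\phi+\Div\mathbb G$, $\Div\bz=0$ in $B_{2\rho}$, with all fields smooth, then
\begin{equation}\tag{A.1}\label{interior}
\|\nabla\bz\|_{q,B_\rho}\le C(q,\rho)\big(\|\mathbb G\|_{q,B_{2\rho}}+\|\bz\|_{1,B_{2\rho}}\big).
\end{equation}
Apply this with $\bz=\bv$, $\mathbb G=\bv\otimes\bv$ and $q=2,3,4$ in turn, halving the radius each time. Because $\delta^2\le\delta$, it bounds $\bv$ by $C\delta$ first in $W^{1,2}\subset L^6$, then in $W^{1,3}\subset L^8$, and then in $W^{1,4}$. For $k\ge1$, the space $W^{k,4}$ on a ball is an algebra. So \eqref{interior}, applied to the derivatives of $\bv$ of order $k$, turns a bound $C_k\delta$ in $W^{k,4}$ into a bound $C_{k+1}\delta$ in $W^{k+1,4}$ on the ball of half the radius. The embedding $W^{k+1,4}\subset C^k$ completes the proof.
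\end{proof}

\end{document}
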